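# Expanding phase modulated domain walls for surface gravity waves: global existence and stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study domain walls of the higher-order nonlinear Schrödinger equation for surface gravity waves at the critical depth $kh\approx1.363$. Kaur et al. [1] reported travelling walls between two nonzero amplitudes. We show that such waves do not exist, and we construct walls that expand instead. Any two positive amplitudes are joined by such a wall, with an explicit phase modulation. Walls of arbitrary height and any sufficiently gentle monotone shape exist for all time, are nonlinearly stable in the energy norm, and converge to a self-similar fan in its interior. The proof uses neither integrability nor dissipation. It applies to general nonlinearities and to patterns of two fans.

## 1. Introduction

A domain wall is a transition layer between two different uniform states. For water waves these states are wave trains, which may differ in phase, wave number or amplitude. Walls of phase were observed in deep water by Tsitoura et al. [2].

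Near $kh\approx1.363$ the cubic coefficient of the nonlinear Schrödinger equation (NLSE) changes sign, and derivative and quintic terms must be kept [3–5]. For this model Kaur et al. [1] presented dark solitons, and also travelling walls with intensity $\gamma+m\tanh(l(x-vt))$. They did not study stability.

The other candidate for a wall of amplitude is a rarefaction wave. For integrable equations, step-like data have been analysed by Riemann–Hilbert methods [6–8] and by modulation theory [9,10]. For non-integrable dispersive fluids there is a formal and numerical theory [11]. The rigorous results that we know in that setting give local well-posedness on a nonzero background [12], or the dispersionless approximation on bounded intervals of the slow time [13–15]. Stability of rarefaction waves for all time is known when viscosity is present [16,17]. We know of no such theorem for a non-integrable NLSE, and the water-wave coefficients lie outside the known integrable family.

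In this paper we first exclude travelling walls between nonzero amplitudes. We then prove global existence, stability and convergence for expanding walls of arbitrary height. Several tools are borrowed:

- the relative energy of Dafermos and DiPerna [18,19], used for capillary fluids in [13];
- reference waves built from the Burgers equation [16];
- localized momentum functionals from the theory of soliton trains [20,21];
- the gauge transformations of [22,23].

The new step is to measure the energy in a frame that lags behind the local wave speed by a small fixed amount. The expansion of the wall then produces a positive dissipation term, however high the wall is.

Section 2 puts the model in hydrodynamic form. Section 3 presents the walls and the main theorem, which is proved in Section 4. Section 5 concludes.

## 2. Model equation

We consider
$$iU_t+U_{xx}+i\alpha|U|^2U_x+i\beta U^2U_x^*+n(|U|^2)U=0. \tag{1}$$
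The water-wave model [1,4,5] has $n(\rho)=\mu\rho+\nu\rho^2$, with
$$\mu=-0.0008,\quad \alpha=-2.5717,\quad\beta=1.0079,\quad\nu=1.4543 .$$
In Sections 3.2 and 4, $\alpha$ and $\beta$ are arbitrary real numbers and $n$ is any smooth real function.

In the scaling of [1], physical time increases as $t$ decreases. The symmetry $U(x,t)\mapsto U^*(-x,-t)$ lets us work with $t\ge0$.

Write $U=ae^{i\theta}$ with $a>0$, and put
$$\rho=a^2,\qquad u=\theta_x+\tfrac\beta2\rho,\qquad \delta=\alpha-\beta,\qquad f(\rho)=n(\rho)+\tfrac14\beta(\alpha-2\beta)\rho^2 .$$
The real and imaginary parts of Eq. (1) give
$$\rho_t+\big(2\rho u+\tfrac\delta2\rho^2\big)_x=0,\qquad u_t+\big(u^2+\delta\rho u-f(\rho)+Q\big)_x=0, \tag{2}$$
where
$$Q=-\frac{a_{xx}}a=-\frac{\rho_{xx}}{2\rho}+\frac{\rho_x^2}{4\rho^2}.$$
Conversely, a solution of (2) with $\rho>0$ determines a solution of (1), up to a constant phase, through the compatible equations
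$$\theta_x=u-\tfrac\beta2\rho,\qquad \theta_t=n(\rho)-\theta_x^2-\delta\rho\theta_x-Q .$$

Let $V=(\rho,u)$ and
$$H(V)=\rho u^2+\tfrac\delta2\rho^2u-\int_0^\rho f,\qquad S=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad A=\nabla^2H=\begin{pmatrix}\delta u-f'&2u+\delta\rho\\2u+\delta\rho&2\rho\end{pmatrix}.$$
Then (2) reads $V_t+S\big(\nabla H(V)+(Q,0)\big)_x=0$. Dropping $Q$ gives the dispersionless system $V_t+SA(V)V_x=0$.

A constant state is a plane wave. We call it *stable* if $\rho>0$ and $\delta u>f'(\rho)$, which is the strict condition of modulational stability. At a stable state, $SA$ has eigenvalues and eigenvectors
$$\lambda_\pm=2u+\rho(\delta+z_\pm),\qquad r_\pm=(1,z_\pm/2),\qquad z_\pm=\pm\sqrt{2(\delta u-f')/\rho}. \tag{3}$$
Differentiating $\rho z^2=2(\delta u-f')$ along $r$ gives, for either sign,
$$\rho\, r\cdot\nabla z=-\frac{z^2-\delta z+2f''}{2z},\qquad g:=r\cdot\nabla\lambda=\frac{3z^2+3\delta z-2f''}{2z}. \tag{4}$$
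Since $\det(A-cS)=(\lambda_+-c)(c-\lambda_-)$, the matrix $A-cS$ is positive definite exactly when $\lambda_-<c<\lambda_+$.

For $W=(\eta,w)$ we use the energy norm $\|W\|=\|\eta\|_{H^1}+\|w\|_{L^2}$.

## 3. Phase modulated domain walls

### 3.1. Travelling walls

Let $n=\mu\rho+\nu\rho^2$, so that $f=\mu\rho+b\rho^2$ with $b=\nu+\beta(\alpha-2\beta)/4$. The ansatz of [1] is
$$U=a(X)e^{i(\phi(X)-\Omega t)},\qquad X=x-vt,$$
with smooth real $a$ and $\phi$. It leads to
$$a''+b_1a^5+b_2a^3+b_3a=\frac{I^2}{4a^3},\qquad b_1=b+\frac{3\delta^2}{16},$$
with real constants $b_2,b_3,I$. If $I\neq0$, then $a$ has no zero. If $I=0$, the right side is absent. One integration shows that $\rho=a^2$ satisfies
$$\rho'^2=P(\rho),\qquad \rho''=\tfrac12P'(\rho),\qquad P(\rho)=-\tfrac43b_1\rho^4-2b_2\rho^3-4b_3\rho^2+E\rho-I^2,$$
where $E$ is a constant.

**Proposition 1.** *For no real values of $\mu,\nu,\alpha,\beta$ does such a wave have two different positive limits $\rho_\pm$ as $X\to\pm\infty$.*

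*Proof.* Both $\rho'^2$ and $\rho''$ would have limits, and these limits must be zero. So $\rho_\pm$ are double roots, and $P=-\frac43b_1(\rho-\rho_-)^2(\rho-\rho_+)^2$. Since $\rho$ is not constant, $b_1<0$. Then $P(0)>0$, which contradicts $P(0)=-I^2$. ∎

The kinks of [1] arise from a slip. In the reduction to a cubic equation for $\sigma=a^2-\gamma$, the coefficient $\frac83b_1$ of $\sigma^3$ is replaced by $\frac83b_2$. With the correct coefficient a tanh profile requires $b_1<0$, whereas $b_1\approx2.70$ for water waves. This slip does not concern the dark solitons of [1].

### 3.2. Expanding walls

A *fan pattern* is a Lipschitz map $\mathcal V(\xi)$ from $\mathbb R$ into the stable states, together with numbers $\xi_1\le\xi_2<\xi_3\le\xi_4$, such that:

- $\mathcal V$ equals constants $V_L$, $V_M$, $V_R$ on $(-\infty,\xi_1]$, $[\xi_2,\xi_3]$, $[\xi_4,\infty)$, respectively;
- $\lambda_-(\mathcal V(\xi))=\xi$ on $[\xi_1,\xi_2]$, and $\lambda_+(\mathcal V(\xi))=\xi$ on $[\xi_3,\xi_4]$;
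- on each of these two intervals that has positive length (a *fan*), the corresponding $g$ does not vanish and $\mathcal V'=r/g$.

Either fan may be absent, and the fans need not be small.

The shape of the wall is given by a Lipschitz function
$$\zeta_0:\mathbb R\to[\xi_1,\xi_4],\qquad 0\le\zeta_0'\le1/L. \tag{5}$$
Define $\zeta$ by $\zeta(x_0+t\zeta_0(x_0),t)=\zeta_0(x_0)$. Then $\zeta_t+\zeta\zeta_x=0$. Since $(SA-\xi)\mathcal V'=0$, the function $V^0=\mathcal V(\zeta)$ solves the dispersionless system.

Fix a smooth $\hat V=(\hat\rho,\hat u)$ equal to $V_L$ for $x\le-1$ and to $V_R$ for $x\ge1$. A datum is *regular* if $\inf\rho>0$ and $V-\hat V$ lies in every Sobolev space $H^j$. A solution is *regular* if this holds at each time and $V-\hat V$ is $C^1$ in time with values in each $H^j$. For small $y>0$ put
$$K=[\xi_1,\xi_2]\cup[\xi_2+y,\xi_3-y]\cup[\xi_3,\xi_4].$$

**Theorem 2.** *Let $\mathcal V$ be a fan pattern. For every sufficiently small $y>0$ there are $\varepsilon_0,L_0,C>0$ with the following property. Let $\zeta_0$ satisfy (5) with $L\ge L_0$, and let $U_0$ be a regular datum whose variables $V_0$ satisfy*
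$$\varepsilon:=\|V_0-\mathcal V(\zeta_0)\|\le\varepsilon_0 .$$
*Then Eq. (1) has a unique regular solution for all $t\ge0$, and*
$$\sup_{t\ge0}\|V(t)-\mathcal V(\zeta(t))\|\le C\big(\varepsilon+L^{-1/6}\big). \tag{6}$$
*Moreover, let $J$ be a compact interval in the interior of $K\cap[\zeta_0(-\infty),\zeta_0(+\infty)]$. Then*
$$\int_1^\infty\frac{dt}{t}\int_{x/t\in J}\big(|V-\mathcal V(x/t)|^2+\rho_x^2\big)\,dx<\infty. \tag{7}$$
*Writing $\mathcal V(x/t)=(\varrho,\mathsf u)$, we also have, for every $R>0$,*
$$\lim_{t\to\infty}\ \sup_{x/t\in J}\ \sup_{|x'|\le R}\Big|e^{-i\theta(x,t)}U(x+x',t)-\sqrt\varrho\,e^{i(\mathsf u-\beta\varrho/2)x'}\Big|=0. \tag{8}$$
*The admissible range of $y$ and the constants $\varepsilon_0,L_0,C$ depend on $\mathcal V$ only through a compact set of stable states containing its values and a lower bound for $|g|$ on its fans.*

Estimate (6) justifies the dispersionless approximation uniformly for all time. By (8), an observer inside the wall eventually sees a plane wave, with amplitude and wave number fixed by $x/t$. In particular, no dark soliton persists in the region $x/t\in J$.

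If the jump is small, the initial wall need not be wide. Let $V_{\rm step}$ equal $V_L$ for $x<0$ and $V_R$ for $x>0$.

**Corollary 3.** *Let $V_*$ be stable with $g_\pm(V_*)\ne0$, and let $y$ be small. There is $\varepsilon_*>0$ with the following property. If a fan pattern lies within $\varepsilon_*$ of $V_*$, and a regular datum satisfies*
$$\|V_0-V_{\rm step}\|_{L^2}+\|\rho_0'\|_{L^2}\le\varepsilon_*,$$
*then the solution is global, and (7) and (8) hold for all compact intervals $J$ in the interior of $K$.*

*Proof.* Let $\zeta_0$ be $x/L$ truncated to $[\xi_1,\xi_4]$. Then $\varepsilon\le C(\varepsilon_*L^{1/2}+L^{-1/2})$ for $L\ge1$. The constants of Theorem 2 are uniform over these patterns. Choose $L$ large, and then $\varepsilon_*$ small. ∎

### 3.3. Explicit walls for surface gravity waves

Let $f=\mu\rho+b\rho^2$ and $\delta\neq0$. By (3) and (4), a fan on which $z$ varies is given by
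$$\rho=C_0\exp\Big(-\!\int\frac{2z\,dz}{z^2-\delta z+4b}\Big),\qquad u=\frac{\mu+\rho(2b+z^2/2)}{\delta},\qquad \xi=2u+\rho(\delta+z). \tag{9}$$
Here $C_0>0$ is arbitrary, and $z$ ranges over a compact interval free of zeros of $z$, $z^2-\delta z+4b$ and $3z^2+3\delta z-4b$.

**Corollary 4.** *Let $\rho_L\ne\rho_R$ be any positive numbers. Let $\rho_0$ be a monotone profile from $\rho_L$ to $\rho_R$ that differs from a smoothed step by a function in every $H^j$. If $\sup|\rho_0'|$ is small enough, depending on $\rho_L$ and $\rho_R$, then $\rho_0$ is the intensity of a datum to which Theorem 2 applies with $\varepsilon=0$.*

*Proof.* For large $|z|$, the function $\rho$ in (9) decreases to zero as $|z|\to\infty$. So a suitable $C_0$ makes it cover the interval between $\rho_L$ and $\rho_R$. In this range $d\rho/d\xi=1/g$ has the sign of $z$, and either sign is available. This gives a single fan from $\rho_L$ to $\rho_R$. Define $\zeta_0$ by requiring the first component of $\mathcal V(\zeta_0)$ to be $\rho_0$, and take $V_0=\mathcal V(\zeta_0)$. Then $0\le\zeta_0'\le\max|g|\,\sup|\rho_0'|$. ∎

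For water waves, $\delta=-3.5796$ and $b\approx0.2984$. The equation $z^2-\delta z+4b=0$ then has two real roots, listed in Table 1. Each root gives a fan with constant $z$, on which $g=2z+\delta$ and
$$|U|^2=\frac{x/t-2\mu/\delta}{2z+\delta},\qquad \theta_x=\frac\mu\delta+\frac{z-\beta}2|U|^2. \tag{10}$$
The intensity and the local wave number are both linear across this fan.

| $z$ | $2z+\delta$ | $(z-\beta)/2$ |
|---|---|---|
| −0.372 | −4.324 | −0.690 |
| −3.208 | −9.995 | −2.108 |

*Table 1. Parameters of the linear fans (10) for water waves.*

For any $0<m<\gamma$ and all sufficiently large $d$, Theorem 2 applies with $\varepsilon=0$ and $L=d/(m|2z+\delta|)$ to
$$U_0=\sqrt{\gamma-m\tanh\frac xd}\;\exp i\Big[\frac{\mu x}\delta+\frac{z-\beta}2\Big(\gamma x-md\log\cosh\frac xd\Big)\Big]. \tag{11}$$
After the reflection to physical time, (11) has exactly the amplitude profile proposed in [1]. With this phase, the profile opens stably into the fan (10), whose width grows like $2m|2z+\delta|t$.

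## 4. Proof of Theorem 2

Constants $C$ may depend on $y$. In Sections 4.1–4.4 they do not depend on $L$, $\zeta_0$ or $t$, except where stated. For $W=(\eta,w)$ we write $|Z|^2=\eta^2+w^2+\eta_x^2$.

### 4.1. The moving frame

Define
$$\mathcal C(\xi)=\xi_1+y+\int_{\xi_1}^\xi\mathbf 1_K .$$
Thus $\mathcal C=\xi+y$ on the first fan, $\mathcal C=\xi$ on $[\xi_2+y,\xi_3-y]$, and $\mathcal C=\xi-y$ on the second fan. Off $K$, both $\mathcal C'$ and $\mathcal V'$ vanish. In this subsection $A$ and $\rho$ are evaluated at $\mathcal V(\xi)$, and primes on them denote $d/d\xi$.

**Lemma 5.** *For small $y>0$ there is $\kappa>0$ such that $A-\mathcal CS\ge\kappa$ for all $\xi$. Moreover, for $\xi$ in the interior of $K$,*
$$D_\xi:=\tfrac12W\cdot\big[A-\xi S+(\xi-\mathcal C)A'\big]W+\Big(3-(\xi-\mathcal C)\frac{\rho'}\rho\Big)\frac{\eta_x^2}{4\rho}\ \ge\ \kappa|Z|^2. \tag{12}$$

*Proof.* Take $y<\frac12\min(\lambda_+-\lambda_-)$, the minimum being over the pattern. Then $\lambda_-(\mathcal V)<\mathcal C<\lambda_+(\mathcal V)$, uniformly in $\xi$. This gives the first claim. It also gives (12) on $[\xi_2+y,\xi_3-y]$, where $\mathcal C=\xi$.

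On a fan, put $\tilde w=w-z\eta/2$. We have
$$A-\xi S=\begin{pmatrix}\rho z^2/2&-\rho z\\-\rho z&2\rho\end{pmatrix},\qquad A'=\frac1g\begin{pmatrix}\delta z/2-f''&\delta+z\\\delta+z&2\end{pmatrix}.$$
With (4), this gives
$$W\cdot(A-\xi S)W=2\rho\tilde w^2,\qquad W\cdot A'W=z\eta^2+\frac2g\big[(2z+\delta)\eta\tilde w+\tilde w^2\big].$$
Since $\xi-\mathcal C=y\operatorname{sgn}z$, the square bracket in (12) defines the quadratic form
$$2\rho\tilde w^2+y|z|\eta^2+O(y)\big(|\eta\tilde w|+\tilde w^2\big).$$
Its determinant in the variables $(\eta,\tilde w)$ is $2\rho|z|y+O(y^2)$, so it is positive definite for small $y$. The coefficient of $\eta_x^2$ is $(3+O(y))/(4\rho)$, which is positive. Compactness gives $\kappa$. ∎

### 4.2. The reference wave

Put $\tau=t+L$ and $\ell=\tau^{1/3}$. Along characteristics $\zeta_x=\zeta_0'/(1+t\zeta_0')$. Together with $\int\zeta_x\,dx\le\xi_4-\xi_1$, this gives
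$$0\le\zeta_x\le\tau^{-1},\qquad\|\zeta_x\|_{L^2}\le C\tau^{-1/2}.$$

Let $\varphi\ge0$ be smooth, supported in $[-1,1]$, positive on $[-\frac12,\frac12]$, and of integral one. With $\varphi_\ell(x)=\ell^{-1}\varphi(x/\ell)$, define
$$\bar V=(\bar\rho,\bar u)=\varphi_\ell*\mathcal V(\zeta),\qquad c=\varphi_\ell*\mathcal C(\zeta).$$
For $j=0,1,2$,
$$\|\partial_x^{j+1}(\bar V,c)\|_{L^\infty}\le C\ell^{-j}\tau^{-1},\qquad\|\partial_x^{j+1}\bar V\|_{L^2}\le C\ell^{-j}\tau^{-1/2}. \tag{13}$$
Also,
$$\|\bar V-V^0\|\le C\tau^{-1/6},\qquad |\bar V(x)-V^0(x')|+|c(x)-\mathcal C(\zeta(x'))|\le C\tau^{-2/3}\ \text{ if }|x-x'|\le\ell. \tag{14}$$

With $\tilde\varphi(x)=x\varphi(x)$, the time derivative of $\bar V$ is
$$\bar V_t=-\varphi_\ell*(\zeta V^0_x)-\dot\ell\,\tilde\varphi_\ell*V^0_x, \tag{15}$$
and the same formula holds for $c$ with $\mathcal C(\zeta)$ in place of $V^0$. The last term in (15) is $O(\tau^{-5/3})$ in $L^\infty$ and $O(\tau^{-7/6})$ in $H^1$.

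The residual $\mathcal R=\bar V_t+SA(\bar V)\bar V_x$ is the sum of that last term and
$$\int\varphi_\ell(x-x')\,S\big[A(\bar V(x))-A(V^0(x'))\big]V^0_x(x')\,dx'.$$
By (13) and (14), the kernel of this integral and its $x$-derivative are bounded by $C\tau^{-2/3}\ell^{-1}\mathbf 1_{|x-x'|\le\ell}$. Young's inequality yields
$$\|\mathcal R\|_{H^1}\le C\tau^{-7/6}. \tag{16}$$

### 4.3. The energy estimate

Let $V$ be a regular solution and put $W=(\eta,w)=V-\bar V$. Then $W$ is locally Lipschitz in time with values in every $H^j$, which justifies the calculations below. We work on a time interval $[0,T]$ on which $\|W\|\le\varepsilon_1$, for a small constant $\varepsilon_1\le1$. In particular, $\rho$ is bounded above and bounded away from zero.

Define
$$e=\frac{\eta_x^2}{4\rho}+H(\bar V+W)-H(\bar V)-\nabla H(\bar V)\cdot W,\qquad p=\eta w .$$
We regard $e$ as a function of $(W,\eta_x,\bar V)$, with $\rho=\bar\rho+\eta$. Its variational derivative in $W$ is
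$$Y=\nabla H(V)-\nabla H(\bar V)+(Q_\eta,0),\qquad Q_\eta=-\Big(\frac{\eta_x}{2\rho}\Big)_x-\frac{\eta_x^2}{4\rho^2}.$$
Direct calculation gives $Q=Q_\eta+B$, where $B=-\bar\rho_{xx}/(2\rho)+\bar\rho_x^2/(4\rho^2)$. Hence
$$W_t+SY_x=G,\qquad G=-\mathcal R-(0,B_x). \tag{17}$$
By (13),
$$\|B_x\|_{L^2}\le C\|\bar\rho_{xxx}\|_{L^2}+C\tau^{-4/3}\big(\|\rho_x\|_{L^2}+\|\bar\rho_x\|_{L^2}\big)\le C\tau^{-7/6}.$$
Using (16) and the embedding $L^1\subset H^{-1}$, we obtain
$$\|G\|\le C\tau^{-7/6},\qquad\|Y_1\|_{H^{-1}}+\|Y_2\|_{L^2}\le C\|W\|. \tag{18}$$

*Two identities.* Since $Y\cdot SY_x=(Y_1Y_2)_x$, Eq. (17) gives
$$\frac d{dt}\int e\,dx=\int\big(e_{\bar V}\cdot\bar V_t+Y\cdot G\big)\,dx. \tag{19}$$
For the momentum we have
$$p_t=-(W\cdot Y)_x+W_x\cdot Y+SW\cdot G,\qquad W_x\cdot Y=\Big(e-\frac{\eta_x^2}{2\rho}\Big)_x-e_{\bar V}\cdot\bar V_x .$$
Put $\Pi=W\cdot e_W-e+\eta_x^2/\rho$. Then
$$W\cdot Y-e+\frac{\eta_x^2}{2\rho}=\Pi-\Big(\frac{\eta\eta_x}{2\rho}\Big)_x .$$
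So for any weight $\phi(x,t)$ such that $\phi,\phi_t,\phi_x,\phi_{xx}$ are bounded,
$$\frac d{dt}\int\phi p\,dx=\int\Big(\phi_tp+\phi_x\Pi+\phi_{xx}\frac{\eta\eta_x}{2\rho}-\phi\,e_{\bar V}\cdot\bar V_x+\phi\,SW\cdot G\Big)dx. \tag{20}$$

The terms of order at least three in the expansion of $H(\bar V+W)$ are $\eta w^2+\frac\delta2\eta^2w+O(\eta^3)$. Each contains a factor $\eta$, so no pointwise bound on $w$ is needed below. With $A=A(\bar V)$ and any vector $X=(X_1,X_2)$,
$$\begin{aligned}
e&=\tfrac12W\cdot AW+\frac{\eta_x^2}{4\bar\rho}+O(|\eta||Z|^2),\\
\Pi&=\tfrac12W\cdot AW+\frac{3\eta_x^2}{4\bar\rho}+O(|\eta||Z|^2),\\
e_{\bar V}\cdot X&=\tfrac12W\cdot(X\cdot\nabla A)W-X_1\frac{\eta_x^2}{4\bar\rho^2}+O(|X||\eta||Z|^2).
\end{aligned} \tag{21}$$

*The functional.* Let
$$\mathcal E=\int(e-cp)\,dx .$$
Note that $p=\frac12W\cdot SW$. By Lemma 5, (14) and (21), $\mathcal E$ is comparable to $\|W\|^2$ if $\varepsilon_1$ is small and $L_0$ is large. Subtracting (20) with $\phi=c$ from (19), we find
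$$\dot{\mathcal E}=-\int\mathcal D\,dx-\int c_{xx}\frac{\eta\eta_x}{2\rho}\,dx+\int(Y-cSW)\cdot G\,dx,$$
where
$$\mathcal D=c_x\Pi+c_tp-e_{\bar V}\cdot(\bar V_t+c\bar V_x).$$
By (13) and (18), the last two integrals are at most $C\tau^{-7/6}\|W\|$ in absolute value.

Insert (15) and its analogue for $c$ into $\mathcal D$. With $\xi=\zeta(x',t)$, this gives
$$\mathcal D=\int\varphi_\ell(x-x')\,\zeta_x(x')\,\mathbf 1_K(\xi)\Big[\Pi-\xi p+(\xi-c)\,e_{\bar V}\cdot\mathcal V'(\xi)\Big]dx'+O(\tau^{-5/3}|Z|^2).$$
Here $\Pi$, $p$, $c$ and $e_{\bar V}$ are evaluated at $x$. The endpoints of the intervals in $K$ play no role, because $\zeta_x=0$ almost everywhere on each level set of $\zeta$.

By (14) and (21), the square bracket equals $D_\xi+O\big((|\eta|+\tau^{-2/3})|Z|^2\big)$. By Lemma 5 it is at least $\frac\kappa2|Z|^2$, after decreasing $\varepsilon_1$ and increasing $L_0$. Since $c_x=\varphi_\ell*(\mathbf 1_K(\zeta)\zeta_x)\ge0$, we conclude that
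$$\dot{\mathcal E}+\frac\kappa2\int c_x|Z|^2dx\le C\tau^{-7/6}\mathcal E^{1/2}. \tag{22}$$
The factor $\tau^{-7/6}$ is integrable in time, and $\|W(0)\|\le\varepsilon+CL^{-1/6}$ by (14). Therefore
$$\sup_{[0,T]}\|W\|^2+\int_0^T\!\!\int c_x|Z|^2\,dx\,dt\le C\big(\varepsilon+L^{-1/6}\big)^2. \tag{23}$$
We choose $\varepsilon_0$ and $L_0$ so that the right side is at most $\varepsilon_1^2/4$.

### 4.4. Global existence

System (2) depends only on $\delta$ and $f$. We may therefore represent $V$ by a solution of (1) with any convenient value of $\beta$, adjusting $\alpha$ and $n$ accordingly.

*Local solutions.* Take $\beta=0$. The field $\psi$, with intensity $\rho$ and phase gradient $u$, obeys
$$\psi_t+\delta|\psi|^2\psi_x=i\psi_{xx}+if(|\psi|^2)\psi .$$
Put $\Psi=\psi_0\exp(-itH_\rho(\hat V(x)))$. On bounded time intervals, $\Psi$ and all its derivatives are bounded. Its residual in this equation lies in every $H^j$, because the two limiting plane waves are exact solutions.

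The difference $v=\psi-\Psi$ solves
$$v_t+\delta|\Psi+v|^2v_x-iv_{xx}=\mathcal G(x,t,v),\qquad v(0)=0,$$
where $\mathcal G$ is smooth and $\mathcal G(\cdot,t,0)\in H^j$ for all $j$. This is a symmetric hyperbolic system plus a skew-adjoint operator with constant coefficients. That operator commutes with derivatives and mollifiers, and drops out of all energy estimates.

The standard energy method [24, Ch. 16] thus gives a unique maximal solution, lying in every $H^j$, on an interval $[0,T^*)$. It satisfies
$$\frac d{dt}\|v\|_{H^j}^2\le C_j(1+\|v_x\|_{L^\infty})(1+\|v\|_{H^j}^2),$$
where $C_j$ depends on upper bounds for $t$ and $\|v\|_{L^\infty}$. So $T^*$ can be finite only if $\psi$ is unbounded or $\int_0^{T^*}\|\psi_x\|_{L^\infty}dt=\infty$.

While $\inf|\psi|>0$, this solution is regular. Conversely, for any regular solution, $\partial_t\arg\psi+H_\rho(\hat V)$ lies in every $H^j$, and hence so does $\psi-\Psi$. This proves uniqueness.

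By (23) and continuity, $\|W\|\le\varepsilon_1/2$ on all of $[0,T^*)$. Thus $|\psi|$ stays bounded above and away from zero.

*Continuation.* Suppose $T^*<\infty$, and let constants now depend on $T^*$ and the datum. Then $\|V-\hat V\|$ is bounded on $[0,T^*)$.

We use the gauge $\alpha=0$, $\beta=-\delta$, following [23]. Let $\mathcal L=i\partial_t+\partial_x^2$. The corresponding field $\Phi=ae^{i\vartheta}$ has $\vartheta_x=u+\delta\rho/2$ and satisfies
$$\mathcal L\Phi=i\delta\Phi^2\Phi_x^*-\tilde n(|\Phi|^2)\Phi$$
with a smooth $\tilde n$. Put
$$q=\Phi_x-i\big(\tfrac\delta2|\Phi|^2+\hat u\big)\Phi=e^{i\vartheta}\big(a_x+ia(u-\hat u)\big).$$

The only second derivative in $\mathcal L\Phi_x$ is the term $i\delta\Phi^2\Phi^*_{xx}$. On the other hand,
$$\mathcal L(|\Phi|^2\Phi)=2\Phi^2\Phi_{xx}^*+2|\Phi|^2\mathcal L\Phi-\Phi^2(\mathcal L\Phi)^*+2\Phi^*\Phi_x^2+4\Phi|\Phi_x|^2 .$$
The second derivatives therefore cancel in $\mathcal Lq$. It follows that $e^{-i\vartheta}\mathcal Lq$ is a polynomial of degree at most two in $(a_x,u)$, with coefficients smooth in $(x,a)$.

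On each half-line $\pm x\ge1$, this polynomial does not depend on $x$. It vanishes at the corresponding plane wave, which is a solution with $q=0$ there. With $N=|V-\hat V|+|\rho_x|$, we obtain
$$|\mathcal Lq|\le C\big(\mathbf 1_{|x|\le1}+N+N^2\big).$$
Hence $\mathcal Lq=F_1+F_2$, with $F_1\in L^\infty_tL^2_x$ and $F_2\in L^\infty_tL^1_x$ on $[0,T^*)$. The one-dimensional Strichartz estimate [25, Thm. 2.3.3] states that
$$\|q\|_{L^4_tL^\infty_x}\le C\big(\|q(0)\|_{L^2}+\|F_1\|_{L^1_tL^2_x}+\|F_2\|_{L^{4/3}_tL^1_x}\big),$$
and the right side is finite. Since $|\psi_x|\le|q|+a|\hat u|$, this contradicts the continuation criterion.

Hence $T^*=\infty$, and (23) holds for all $T$. Together with (14), this proves (6). The constants in (6) have used only the compact set of states and the lower bound on $|g|$, as asserted.

### 4.5. Convergence to the fan

Constants may now depend on $\zeta_0$, $J$ and the solution.

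*Proof of (7).* Take a slightly larger interval $J'$ with the same property as $J$. Choose points $x^\pm$ with $\zeta_0(x^-)<\min J'$ and $\zeta_0(x^+)>\max J'$. For large $t$, every point with $x/t\in J'$ lies between the characteristics issuing from $x^\pm$. The foot $x-t\zeta$ of its own characteristic is therefore bounded, and
$$\zeta(x,t)=x/t+O(1/t).$$

For $x/t\in J$ and large $t$, it follows that $\zeta\in K$ on $[x-\ell/2,x+\ell/2]$. It also follows that $\zeta$ increases by $(\ell+O(1))/t$ across this interval. Hence $c_x\ge1/(Ct)$ there, and (23) gives
$$\int_1^\infty\frac{dt}t\int_{x/t\in J}|Z|^2dx<\infty. \tag{24}$$
In the same region, $|\bar V-\mathcal V(x/t)|+|\bar\rho_x|\le Ct^{-2/3}$. This proves (7).

*Proof of (8).* It suffices to consider sequences $t_j\to\infty$ and $x_j$ with $x_j/t_j\to\xi_*\in J$. Let $c_*=\mathcal C(\xi_*)$. For a smooth $\chi\ge0$ equal to one near zero, define
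$$\chi_j=\chi\Big(\frac{x-x_j}{t_j}\Big)\chi\Big(\frac{t-t_j}{t_j}\Big),\qquad X_j=x-x_j-c_*(t-t_j),\qquad\phi_j=\chi_j\tanh(\sigma X_j),$$
where $\sigma>0$ is a small constant.

Take the support of $\chi$ small. For large $j$, on the support of $\chi_j$, we then have $t_j/2\le t\le2t_j$ and $x/t\in J'$, and $\bar V$ is close to $\mathcal V(\xi_*)$. Lemma 5 and (21) give
$$\Pi-c_*p\ge\kappa_1|Z|^2$$
there, with $\kappa_1>0$. The smallness of $\varepsilon_1$ needed for this does not depend on $\xi_*$.

Integrate (20) with $\phi=\phi_j$ over all times. The left side gives zero. On the right side:

- First derivatives of the tanh factor give $\sigma\chi_j\operatorname{sech}^2(\sigma X_j)(\Pi-c_*p)$.
- Its second derivative gives at most $C\sigma^2\chi_j\operatorname{sech}^2(\sigma X_j)|Z|^2$, which is absorbed when $\sigma$ is small.
- Derivatives of $\chi_j$, and the term with $\bar V_x$, give $O(|Z|^2/t_j)$.
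- The term with $G$ is bounded by (18).

Therefore
$$\iint\chi_j\operatorname{sech}^2(\sigma X_j)|Z|^2\,dx\,dt\le C\int_{t_j/2}^\infty\frac{dt}t\int_{x/t\in J'}|Z|^2dx+Ct_j^{-1/6}.$$
The right side tends to zero, by (24) applied to $J'$. So $W(x_j+\cdot\,,t_j+\cdot)\to0$ in $L^2_{\rm loc}(\mathbb R^2)$.

By (17) and (18), $W$ is uniformly Lipschitz in time with values in $H^{-2}$. Hence the convergence also holds at the single time $t_j$, in the sense of distributions.

Finally, we use the uniform bound on $\|W\|$. The functions $\eta(x_j+x',t_j)$ and $\int_0^{x'}w(x_j+s,t_j)\,ds$ are bounded and equicontinuous for $|x'|\le R$, so they tend to zero uniformly there. On the same interval $\bar V(x_j+x',t_j)\to\mathcal V(\xi_*)$. Since $|U|=\sqrt\rho$ and $\theta_x=u-\beta\rho/2$, this proves (8). ∎

## 5. Conclusions

The critical-depth model has no travelling wall between two different nonzero amplitudes. It does have expanding, phase modulated walls between any two positive amplitudes. We have given them explicitly and proved that they exist globally, are nonlinearly stable, and converge to their fans in the sense of (7) and (8). The same theorem covers two-fan patterns and general nonlinearities, including non-integrable defocusing NLSEs with $\alpha=\beta=0$.

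The results concern the envelope equation, not the full water-wave problem. The data are smooth, although smallness is required only in the energy norm. At the edges of the fans, in the two strips of width $y$, and beyond the outer edges, we prove the bound (6) but no decay. Small solitons, which travel at nearly the speeds $\lambda_\pm$, may persist near those speeds. We do not claim that the exponent $1/6$ is optimal, and we do not treat compressive walls, for which dispersive shocks are expected.
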